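\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\EV}{\,{\rm eV}}
\newcommand{\MEV}{\,{\rm MeV}}
\newcommand{\GEV}{\,{\rm GeV}}
\newcommand{\Te}{{}^{130}{\rm Te}}
\newcommand{\Xe}{{}^{129}{\rm Xe}}

\begin{document}

\title{\bf Limits on Cosmic Walls\\ from Xenon in Ancient Minerals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cosmic wall that crossed the Earth would have left a record in old minerals. The existing direct limit counts elastic nuclear recoils in mica. It covers the last $0.5$\,Gyr and was derived for walls whose inverse width in the Earth frame, $\omega_w=\gamma_wm_\phi$, is below the QCD scale. We compute the inelastic reactions induced by a relativistic wall and show that they convert $\Te$ into $\Xe$, both directly and through showers in the surrounding rock. Published data on an old telluride ore then give limits that reach back about $2$\,Gyr. The jump of the wall--nucleon Yukawa coupling obeys $|\Delta y_n|\lesssim3\times10^{-7}$ for $\omega_w\gg0.1\GEV$, and the limit tightens as a power of $\omega_w$ above $10^4\GEV$. For a coupling through gluons it is $3\times10^{-11}$ at $\omega_w=10^6\GEV$ and $3\times10^{-13}$ at $10^8\GEV$. These values are two and four orders of magnitude below the reach of an ideal count of elastic recoils in the existing mica sample. We also obtain a limit on the wall--electron coupling and a bound on the cosmic rays that such a wall can produce.
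\end{abstract}

\section{Introduction}

Old minerals store two kinds of record of rare events. One is lattice damage, on which the paleo detector program is based~\cite{SI,Drukier,White}. The other is the set of stable atoms made by nuclear reactions. This second record has long been used to measure double beta decay~\cite{Hennecke} and to constrain nucleon decay~\cite{ES}, and it has recently been considered for dark matter~\cite{Ta,Bell}. It contains no directional information. On the other hand, a mass spectrometer reads a macroscopic sample, whereas the mica search of Ref.\,\cite{SI} read less than a microgram.

Yin~\cite{Yin} proposed to use paleo detectors to search for \emph{cosmic walls}, that is, bubble walls of a late first-order phase transition (FOPT) or scaling domain walls. He computed the recoil of a pointlike target that emits one quantum of the wall field. He then recast the data of Ref.\,\cite{SI} as a limit on a passage in the last $0.5$\,Gyr, for $\omega_w=\gamma_wm_\phi$ in the range of nuclear recoil momenta. Here $\gamma_w$ is the Lorentz factor of the wall and $1/m_\phi$ is its proper width. To our knowledge this remains the only direct limit on such walls; see the recent accounts in Refs.\,\cite{Proc,WISP}. The calculation stops where the wall resolves the structure of the target. For larger $\omega_w$, Ref.\,\cite{Yin} suggested an indirect search with cosmic rays (see also Ref.\,\cite{Doom}).

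In this paper we use the isotopic record to obtain direct limits for older passages, larger $\omega_w$ and smaller couplings. The gain in coupling has a simple origin. The number of elastic recoils in a fixed energy window saturates as $\omega_w$ grows, but the energy left in the rock keeps growing. Showers divide this energy among many photons, which transmute nuclei, so that the ore acts as a calorimeter. Our main results are Eqs.\,(\ref{dose})--(\ref{limall}) and Table~\ref{tab:low}.

Several ingredients are borrowed. The reaction and its filtering function are those of Ref.\,\cite{Yin}, which builds on Refs.\,\cite{BM,Azatov}. Replacing a fast classical field by a beam of quanta is the Weizs\"acker--Williams method~\cite{WW}, and bubble walls in a plasma are treated in this language in Ref.\,\cite{Strumia}. Photonuclear yields of showers are computed as in accelerator shielding~\cite{Swanson}, and the xenon bound is due to Evans and Steinberg~\cite{ES}. A different calorimetric use of minerals, for dark matter, is proposed in Ref.\,\cite{Hedges}. What is new here is the nuclear and deep-inelastic yield of a wall crossing and the limits that follow from it.

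\section{Inelastic reactions from cosmic walls}

Let $\phi$ be a canonically normalized real field with the interaction
\beq
{\cal L}_{\rm int}=-f(\phi)\,{\cal O}.
\eeq
For electrons ${\cal O}=\bar ee$. For nucleons ${\cal O}$ is a scalar QCD operator, normalized so that its isoscalar part reduces to $\bar nn$ at low energy. The wall moves along $z$ with speed $v_w\simeq1$. Its profile $\phi_w$ depends only on $\tau=\ell\cdot x$, where $\ell^\mu=(1,0,0,1/v_w)$. The fluctuation $s=\phi-\phi_w$ has the Yukawa coupling $y(\tau)=f'(\phi_w)$, and the filtering function is
\beq
F(\omega)=\int d\tau\,e^{i\omega\tau}\,\frac{dy}{d\tau}.
\eeq

We use the bubble wall of Ref.\,\cite{Yin}: a quadratic $f$ and $\phi_w=v\,[1+\tanh(\omega_w\tau)]/2$. Then
\beq\label{F}
F(\omega)=\Delta y\,\frac{u}{\sinh u},\qquad u=\frac{\pi\omega}{2\omega_w},\qquad \Delta y=f'(v)-f'(0).
\eeq
We write $\Delta y_n$ for nucleons and $\Delta y_e$ for electrons. The parameter $f'_{\rm typ}$ of Ref.\,\cite{Yin} is $A\,\Delta y_n$ for a nucleus of mass number $A$. The integrals of $u^2/\sinh^2u$ and $u^3/\sinh^2u$ over $u>0$ are $\pi^2/6$ and $3\zeta(3)/2$, so
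\beq\label{mom}
\int_0^\infty\! d\omega\,|F|^2=\frac{\pi}{3}\,\omega_w\Delta y^2,\qquad
\int_0^\infty\! d\omega\,\omega|F|^2=\frac{6\zeta(3)}{\pi^2}\,\omega_w^2\Delta y^2 .
\eeq

Consider the reaction $T\to X+s(k)$, where the target $T$ and the final state $X$ may be composite. Let $T$ be in a wave packet $\psi({\bf p})$ peaked at ${\bf p}=0$, with $\int d^3p\,|\psi|^2/(2\pi)^3=1$. The Fourier transform of $y$ is $iF/\omega$ for $\omega\neq0$. To first order in $f$ the amplitude is therefore
\beq
{\cal A}=\int\frac{d\omega}{2\pi}\frac{d^3p}{(2\pi)^3\sqrt{2p^0}}\,
\frac{F(\omega)}{\omega}\,\psi({\bf p})\,(2\pi)^4\delta^4(p+\omega\ell-p_X-k)\,{\cal M},
\eeq
with ${\cal M}=\langle X|{\cal O}(0)|T\rangle$. The map from $({\bf p},\omega)$ to the total final momentum $p+\omega\ell$ has Jacobian $\ell\cdot p/p^0$, which is one for a target at rest. Hence ${\cal A}=F\psi{\cal M}/(\omega\sqrt{2m_T})$. We sum $|{\cal A}|^2$ over final states, and use the same map to write the integral over their total momentum as one over ${\bf p}$ and $\omega$. The ${\bf p}$ integral removes the wave packet and leaves
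\beq
P=\int_0^\infty\frac{d\omega}{2\pi}\frac{|F|^2}{2m_T\,\omega^2}
\sum_X\int\frac{d^3k}{(2\pi)^32k^0}(2\pi)^4\delta^4(p+\omega\ell-p_X-k)|{\cal M}|^2 .
\eeq
The last factor equals $4m_T\omega\,\hat\sigma(\omega)$, where $\hat\sigma$ is the cross section for $sT\to sX$ at beam energy $\omega$ with the vertex $\frac12s^2{\cal O}$. With this normalization $\hat\sigma$ is dimensionless. Thus, channel by channel,
\beq\label{master}
dP=\frac1\pi\frac{d\omega}{\omega}\,|F(\omega)|^2\,d\hat\sigma(\omega).
\eeq
We have treated $s$ as a massless plane wave and set $\ell^2=0$. The corrections are of relative order $m_\phi^2/Q^2$, where $Q^2=-(\omega\ell-k)^2$. They are negligible below, since $m_\phi\lesssim1\MEV$~\cite{Yin}. Final states with no scalar or with several scalars only add to the signal.

For a nucleus at low momentum transfer, ${\cal O}$ is the nucleon density. Define its response to a transfer of momentum $q$ and energy $E$ by
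\beq
S(q,E)=\sum_X\Big|\langle X|\sum_je^{i{\bf q}\cdot{\bf r}_j}|0\rangle\Big|^2\delta(E-E_X).
\eeq
Then $d\hat\sigma=(k^0/\omega)\,S\,d\Omega\,dE/16\pi^2$. The solid angle is $d\Omega=2\pi q\,dq/(\omega k^0)$, with $E\le q\le2\omega-E$. Integrating Eq.\,(\ref{master}) over $\omega>(q+E)/2$ gives
\beq\label{nuc}
\frac{d^2P}{dq\,dE}=\frac{\Delta y_n^2}{4\pi^2}\,\frac{q\,S(q,E)}{(q+E)^2}\,
W\!\left(\frac{\pi(q+E)}{4\omega_w}\right),\qquad
W(u)=2u^2\!\int_u^\infty\!\frac{du'}{u'\sinh^2u'} .
\eeq
The function $W$ decreases from $W(0)=1$.

As a check, take coherent elastic scattering, for which $S=A^2\delta(E-q^2/2m_T)$. When $q\ll\omega_w$ we find $dP=(A\Delta y_n)^2\,dq/(4\pi^2q)$. For the recoil window $0.1$--$100$\,keV considered in Ref.\,\cite{Yin}, and for any $\omega_w$, this implies
\beq\label{el}
P_{\rm el}\le\frac{\ln10^3}{8\pi^2}\,(A\Delta y_n)^2=0.09\,(A\Delta y_n)^2 .
\eeq
This agrees with the numerical estimate $0.1|f'_{\rm typ}|^2$ found there, and shows that the elastic signal saturates.

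Now let $\eta=1-k^0/\omega$ be the fraction of the beam energy given to the target. By Eq.\,(\ref{master}), the mean energy received per target is
\beq\label{eps}
\epsilon=\frac1\pi\int_0^\infty d\omega\,|F(\omega)|^2\int\eta\,d\hat\sigma .
\eeq
This quantity does not saturate.

\section{Results}

Our observable is the ratio $Y$ of the number of $\Xe$ atoms made by the wall to the number of $\Te$ atoms. Removing a neutron from $\Te$ starts the beta decay chain
\beq
{}^{129}{\rm Te}\to{}^{129}{\rm I}\to\Xe .
\eeq
The one- and two-neutron thresholds of $\Te$ are $8.4$ and $14.5\MEV$. Between about $9$ and $14.5\MEV$ the emission of one neutron dominates, because the Coulomb barrier suppresses charged particles. We count only excitations in this interval. Every omitted channel increases $Y$.

\subsection{Direct nuclear excitation}

The isoscalar giant quadrupole resonance falls in this interval. In heavy nuclei it lies at $63A^{-1/3}\MEV$, which is $12.4\MEV$ here. It has a width of $3$--$5\MEV$ and nearly exhausts the sum rule~\cite{GR}
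\beq
\sum_XE_X\Big|\langle X|\sum_jr_j^2Y_{20}(\hat{\bf r}_j)|0\rangle\Big|^2=\frac{5A\langle r^2\rangle}{4\pi m_n}.
\eeq
A Lorentzian of width $4.5\MEV$ has $55\%$ of its weight between $9$ and $14.5\MEV$. We take the fraction of the sum rule in this interval to be $b=0.5$.

At small $q$ the quadrupole term of $e^{iqz}$ is $-\sqrt{20\pi}\,q^2r^2Y_{20}/15$. States at energy $E$ that carry a fraction $db$ of the sum rule therefore contribute $S\,dE=A\langle r^2\rangle q^4\,db/(9m_nE)$. We continue this to finite $q$ with the Helm transition form factor~\cite{Helm}. Using $\langle r^2\rangle\ge3R^2/5$ and $j_2(t)\simeq t^2/15$, we obtain
\beq\label{S2}
S\,dE\ge\frac{15A\,db}{m_nER^2}\,j_2^2(qR)\,e^{-q^2d^2}.
\eeq
We take $R=5.8$\,fm and $d=1.1$\,fm. The latter is larger than the usual $0.9$\,fm, to allow for the scalar radius of the nucleon.

After Eq.\,(\ref{S2}) is inserted in Eq.\,(\ref{nuc}), the yield per unit $b$ decreases with $E$. Setting $E=14.5\MEV$ thus underestimates it. With $t=qR$ and $t_0=ER=0.426$,
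\begin{align}
Y&\ge\frac{15Ab}{4\pi^2m_nER^2}\,I\,\Delta y_n^2=2.1\,I\,\Delta y_n^2,\label{Ydir}\\
I&=\int_{t_0}^\infty\!dt\,\frac{t\,j_2^2(t)}{(t+t_0)^2}\,e^{-0.036t^2}\,
W\!\left(\frac{26.7\MEV}{\omega_w}(t+t_0)\right).\label{I}
\end{align}
The integral $I$ increases with $\omega_w$ and tends to $0.040$ (Appendix~\ref{app:I}).

\subsection{Showers from ultra-relativistic walls}

For an electron of mass $m_e$ that receives energy $\nu=\eta\omega$, the spin-averaged matrix element is $|{\cal M}|^2=4m_e^2+2m_e\nu$. This gives $d\hat\sigma/d\nu=(2m_e+\nu)/(16\pi\omega^2)$. For $\omega\gg m_e$ it follows that $\int\eta\,d\hat\sigma=1/(48\pi)$. Rock contains half an electron per nucleon. By Eqs.\,(\ref{mom}) and (\ref{eps}), the energy deposited per nucleon is
\beq\label{epse}
\epsilon=\frac{\Delta y_e^2\,\omega_w}{288\pi}.
\eeq
All of it goes into electromagnetic showers.

For a nucleon we take $\omega_w\ge10^4\GEV$, so that the scattering is deeply inelastic. We allow any combination of the lowest-dimension CP-even scalar operators,
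\beq\label{O}
{\cal O}=\sum_{q=u,d,s,c,b}\frac{a_q}{B_q}\,\bar qq-\frac{a_g}{B_g}\,G^a_{\mu\nu}G^{a\mu\nu},\qquad\sum_ia_i=1 .
\eeq
The isospin-averaged nucleon matrix elements are $B_q=\sigma_q/m_q$ and $B_g=8\pi m_nf_G/(9\alpha_s)$, where $\sigma_q$ are the sigma terms and $f_G\simeq0.9$~\cite{SVZ}. Thus $a_i$ is the share of the low-energy coupling carried by each operator. The $a_i$ may have either sign, and they do not run at leading order.

The averaged squared matrix elements of $\bar qq$ and $G^2$ between massless partons are $Q^2$ and $4Q^4$. Here $Q^2=\eta\hat s$ and $\hat s=2m_n\omega x$ for a parton of momentum fraction $x$. Different operators act on different partons, so they do not interfere at this order. Using $d\hat\sigma/d\eta=|{\cal M}|^2/(16\pi\hat s)$,
\beq
\frac{d^2\hat\sigma}{dx\,d\eta}=\frac1{16\pi}\left[\eta\sum_q\frac{a_q^2}{B_q^2}\,\big(q(x)+\bar q(x)\big)
+4\eta^2\hat s\,\frac{a_g^2}{B_g^2}\,g(x)\right].
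\eeq
Let $N_q=\int dx\,(q+\bar q)$ over the perturbative region, and let $\langle x\rangle_g$ be the gluon momentum fraction. Equations (\ref{mom}) and (\ref{eps}) give
\beq\label{epsn}
\epsilon=\Delta y_n^2\left[\frac{\omega_w}{144\pi}\sum_q\frac{a_q^2N_q}{B_q^2}
+\frac{3\zeta(3)}{4\pi^4}\frac{a_g^2\langle x\rangle_g}{B_g^2}\,m_n\omega_w^2\right].
\eeq
For a purely gluonic coupling, $B_g=23.6\GEV\,(0.1/\alpha_s)$ and $\langle x\rangle_g\ge0.4$ imply
\beq\label{epsg}
\epsilon\ge6.2\times10^{-6}\left(\frac{\alpha_s}{0.1}\right)^2\frac{\Delta y_n^2\,\omega_w^2}{\rm GeV}.
\eeq

No choice of the $a_i$ removes the deposit. To see this, define $r_i>0$ by writing the bracket in Eq.\,(\ref{epsn}) as $(\omega_w/144\pi)\sum_ia_i^2/r_i$, so that $r_q=B_q^2/N_q$. The Cauchy--Schwarz inequality and $\sum_ia_i=1$ give
\beq
\sum_i\frac{a_i^2}{r_i}\ge\Big(\sum_ir_i\Big)^{-1}.
\eeq
For $Q\lesssim10^5\GEV$ the mean $u,d$ mass exceeds $1.3\MEV$ and $m_s$ exceeds $35\MEV$. We take $\sigma_{\pi N}\le65\MEV$ and $\sigma_s\le70\MEV$~\cite{PDG,FLAG}. The terms of the sum are then bounded as follows.
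\begin{itemize}
\item For $u$ and $d$, $B_q\le25$. Valence quarks alone give $N_q\ge3/2$ in isoscalar rock, so $r_u+r_d\le834$.
\item For $s,c,b$, we have $B_q\le2,\ 0.2,\ 0.05$. Each $N_q$ exceeds the corresponding momentum fraction, which is at least $0.03,\ 0.01,\ 0.005$. So $r_s+r_c+r_b\le138$.
\item Equation (\ref{epsg}) gives $r_g<1$.
\end{itemize}
The sum is below $10^3$. For every operator of the form (\ref{O}) we conclude that
\beq\label{epsall}
\epsilon\ge2.2\times10^{-6}\,\Delta y_n^2\,\omega_w .
\eeq

Hadronic cascades feed electromagnetic showers through $\pi^0$ decay. For a hadron of energy $E_h$, the fraction transferred is $1-(E_h/E_0)^{m-1}$, with $E_0\simeq1\GEV$ and $m\simeq0.80$--$0.87$~\cite{Gabriel}. This is at least $0.45$ above $100\GEV$. Reactions with $\nu<100\GEV$ carry at most a few percent of Eq.\,(\ref{epsn}). We therefore take the electromagnetic part of the deposit to be $\epsilon_{\rm em}\ge0.4\,\epsilon$.

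The wall irradiates the whole rock, so the showers that leave a given volume are balanced by those that enter it. The photon fluence is then fixed by the electromagnetic energy $D$ injected per unit mass. Appendix~\ref{app:shower} folds this fluence with the measured $\Te(\gamma,n)$ cross section. The result is
\beq\label{YD}
Y\ge1.0\times10^{-26}\,\frac{D}{\rm MeV/g}.
\eeq

\subsection{Limits on cosmic walls from telluride ore}

Evans and Steinberg~\cite{ES} analyzed the xenon in a telluride ore of age $2.46\times10^9$\,yr. From its $\Xe$ content they obtained a lower limit of $1.6\times10^{25}$\,yr on the mean life of a nucleon in $\Te$, counting $52$ nucleons whose removal leads to $\Xe$ (see also Ref.\,\cite{ZT}). Their result is a bound on the accumulated number of atoms,
\beq\label{Ymax}
Y\le Y_{\max}=52\times\frac{2.46\times10^9}{1.6\times10^{25}}=8\times10^{-15}.
\eeq
We adopt it, including its treatment of natural backgrounds, and attach no confidence level to it. All our coupling limits scale as $Y_{\max}^{1/2}$. Replacing $52$ by all $130$ nucleons would weaken them by a factor $1.6$. Even allowing as much $\Xe$ as the entire double beta signal in the ore, ${}^{130}{\rm Xe}/\Te\simeq2\times10^{-12}$, would cost only a factor of about $15$.

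The ore must have retained its xenon since the passage, and double beta decay tests this. The $2.4$\,Gyr ore of Ref.\,\cite{Hennecke} gives an apparent $\Te$ half-life of $1.0\times10^{21}$\,yr. The laboratory value is $(0.8$--$0.9)\times10^{21}$\,yr~\cite{CUORE}, which implies retention for about $2$\,Gyr.\footnote{Retention varies between samples. The apparent half-life $2.8\times10^{21}$\,yr of Ref.\,\cite{Srini} corresponds to about $0.8$\,Gyr. A shorter retention time would narrow the interval (\ref{time}) without changing the coupling limits.} The intermediate nucleus ${}^{129}$I, with a half-life of $16$\,Myr, must also have decayed. Our limits thus hold for a passage at a lookback time
\beq\label{time}
0.1\,{\rm Gyr}\lesssim t_w\lesssim2\,{\rm Gyr}.
\eeq
For a more recent passage, $Y$ is multiplied by $1-2^{-t_w/16\,{\rm Myr}}$.

Equations (\ref{Ydir}) and (\ref{Ymax}) give the limits in Table~\ref{tab:low}. They depend only on the low-energy nucleon coupling.

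\begin{table}[t]
\centering
\begin{tabular}{c|ccccc}
$\omega_w$ [MeV]&20&30&50&100&$\gg100$\\\hline
$10^3\,I$&0.47&2.2&8.1&21&40\\
$10^7\,|\Delta y_n|_{\max}$&29&13&7&4&3
\end{tabular}
\caption{Limits from direct excitation of $\Te$.}
\label{tab:low}
\end{table}

Equations (\ref{YD}) and (\ref{Ymax}) give
\beq\label{dose}
D\lesssim8\times10^{11}\MEV/{\rm g},\qquad\text{or}\qquad
\epsilon_{\rm em}\lesssim1.3\,\mu{\rm eV}\ \text{per nucleon}.
\eeq
For hadronic injection this means $\epsilon\lesssim3.3\,\mu$eV. The bound does not depend on the wall model. It does require many overlapping showers, so that the ore receives the mean dose. A shower in rock fills about $10^4$\,g, a cylinder of Moli\`ere radius $4$\,cm and ten radiation lengths. At the dose (\ref{dose}), about $10^{13}\GEV/\nu$ showers of energy $\nu$ then overlap at each point. We restrict ourselves to $\omega_w\le10^{10}\GEV$, where this number is large.

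Inserting Eqs.\,(\ref{epse}), (\ref{epsg}) and (\ref{epsall}), we obtain
\begin{align}
|\Delta y_e|&\lesssim1.1\times10^{-6}\left(\frac{\rm GeV}{\omega_w}\right)^{1/2}
&&\text{(electrons)},\label{lime}\\
|\Delta y_n|&\lesssim2.3\times10^{-5}\,\frac{0.1}{\alpha_s}\,\frac{\rm GeV}{\omega_w}
&&\text{(gluons)},\label{limg}\\
|\Delta y_n|&\lesssim4\times10^{-5}\left(\frac{\rm GeV}{\omega_w}\right)^{1/2}
&&\text{(any operator (\ref{O}))}.\label{limall}
\end{align}
The first limit applies for $\omega_w\gtrsim10\GEV$ and the other two for $\omega_w\gtrsim10^4\GEV$. Table~\ref{tab:high} lists representative values.

\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
$\omega_w$ [GeV]&$10^4$&$10^6$&$10^8$\\\hline
$|\Delta y_n|$, gluons&$2\times10^{-9}$&$3\times10^{-11}$&$3\times10^{-13}$\\
$|\Delta y_n|$, any operator (\ref{O})&$4\times10^{-7}$&$4\times10^{-8}$&$4\times10^{-9}$\\
$|\Delta y_e|$&$1\times10^{-8}$&$1\times10^{-9}$&$1\times10^{-10}$
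\end{tabular}
\caption{Upper limits from showers. We evaluate $\alpha_s$ at $Q^2=2m_n\omega_w$, which is above the typical scale and so understates the signal.}
\label{tab:high}
\end{table}

To compare with the track method, we grant it perfect efficiency and no background. Reference~\cite{SI} scanned an area ${\cal S}=80{,}720\,\mu{\rm m}^2$. A recoil is seen only if it reaches the cleavage plane, and below $100$\,keV its range $L$ is less than $0.3\,\mu$m. The number densities in muscovite give $\sum_in_iA_i^2=3.9\times10^{25}\,{\rm cm}^{-3}$. By Eq.\,(\ref{el}), the expected number of tracks is at most
\beq
0.1\,\Delta y_n^2\,{\cal S}L\sum_in_iA_i^2=9\times10^{16}\,\Delta y_n^2 .
\eeq
A $90\%$ CL exclusion needs at least $2.3$ expected events. A count of these recoils, such as that of Ref.\,\cite{Yin}, therefore cannot exclude couplings below
\beq\label{floor}
|\Delta y_n|\simeq5\times10^{-9}
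\eeq
at any $\omega_w$. The actual mica limit is weaker, because only some recoils pass the selection.

The gluon limit is below Eq.\,(\ref{floor}) throughout its range. The ratio is about $200$ at $\omega_w=10^6\GEV$ and exceeds $10^4$ at $10^8\GEV$. At the latter point our limit corresponds to $f'_{\rm typ}\simeq10^{-11}$ for silicon, the sensitivity that Ref.\,\cite{Yin} projects for a future read-out of $100$\,g of mica. The limit for an arbitrary operator passes Eq.\,(\ref{floor}) at $6\times10^7\GEV$. The electron limit has no counterpart in the mica analysis. Table~\ref{tab:low} does not pass Eq.\,(\ref{floor}). In that range of $\omega_w$ the improvement we claim is the extension from $0.5$ to $2$\,Gyr.

Equations (\ref{lime})--(\ref{limall}) assume a contact interaction up to the parton collision energy. The physical vertex is $\Delta y/v$ times the one used in $\hat\sigma$. For gluons, requiring the amplitude $2\hat s\,\Delta y_n/(vB_g)$ to stay below $16\pi$ at $\hat s=2m_n\omega_w$ gives $v\gtrsim70\EV$ on the line (\ref{limg}). The corresponding conditions for light quarks and electrons are $v\gtrsim20\EV$ and $v\gtrsim1\EV$.

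The energy of the wall per unit area is $v^2\omega_w/3$. A wall on the gluon line thus carries at least $(1.2\MEV)^3$ at $\omega_w=10^6\GEV$, which is of the order of the tension allowed in Ref.\,\cite{Yin}. At $10^8\GEV$ it carries at least $(6\MEV)^3$. This is about one percent of $\rho_c/H_0$, the critical density times the Hubble length, so we do not tabulate larger $\omega_w$.

If the contact description ends at a lower energy, one should cut off the $\omega$ integral in Eq.\,(\ref{eps}) there. Since $|F(\omega)|$ increases with $\omega_w$ at fixed $\omega$, a limit obtained in this way also holds for all larger $\omega_w$.

\section{Conclusions and discussion}

A relativistic cosmic wall changes the isotopic composition of the rock it crosses. We computed this effect for $\Te\to\Xe$ and derived limits from existing data. They extend the direct search from $0.5$ to about $2$\,Gyr, cover walls thin enough to resolve quarks and gluons, and include the coupling to electrons. For a gluonic coupling and $\omega_w=10^6$--$10^8\GEV$, they are two to four orders of magnitude beyond the reach of elastic recoils in the existing mica sample.

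The yields rest on standard approximations: a collective model of the quadrupole resonance, the leading-order parton model, and analytic shower theory. An error of a factor two in a yield changes a coupling limit by a factor $1.4$. The method does not constrain scaling domain walls, for which $\omega_w\lesssim1\MEV$ is below the neutron threshold. Like the mica limit, our limits are conditional on a passage. Model-dependent bounds on the vacuum couplings of $\phi$, for example from supernova cooling~\cite{OP} or colliders, apply separately and can be stronger.

The dose bound also restricts the cosmic-ray signal suggested in Ref.\,\cite{Yin}. Suppose that the wall crossed the Earth in the interval (\ref{time}), and that its reactions on ordinary matter produce hadrons, electrons or photons below $10^{19}\EV$. The deposit per nucleon in cosmic gas is at most twice that in isoscalar rock, or $6.6\,\mu$eV. For the mean baryon density $n_b=2.5\times10^{-7}\,{\rm cm}^{-3}$, the diffuse flux above an energy $E$ then obeys
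\beq
{\rm flux}(>E)\le\frac{n_b\,\epsilon}{E}\lesssim0.02\ {\rm km^{-2}\,yr^{-1}}\left(\frac{10^{18}\EV}{E}\right).
\eeq
In particular, the benchmark reaction probability $10^{-20}$ of Ref.\,\cite{Yin} is excluded when each reaction releases between $10^{15}$ and $10^{19}\EV$ in such particles. Reactions on relic neutrinos are not restricted by this argument.

A positive signal would be a step in $\Xe/\Te$ as a function of xenon retention age. The step would occur at the same age on every continent, whatever the depth and uranium content of the ore. The ${}^{130}$Xe in the same gas sample supplies that age, so a survey of deep, uranium-poor tellurides could both detect a passage and date it.

\appendix

\section{Xenon yield of electromagnetic showers}\label{app:shower}

In Approximation B of cascade theory~\cite{Rossi,TB}, the fluence of electrons and positrons above an energy $E_e$, far below the injection energy, is
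\beq
\Phi_e(>E_e)=\frac{DX_0}{E_c}\,G(\xi),\qquad G(\xi)=1-\xi e^\xi{\rm E}_1(\xi),\qquad\xi=\frac{2.29E_e}{E_c}.
\eeq
Here ${\rm E}_1$ is the exponential integral, $X_0$ is the radiation length in ${\rm g/cm^2}$, and $E_c$ is the critical energy. For standard rock, $Z=11$ and $E_c=49\MEV$~\cite{PDG}.

We keep only photons with $10.5\MEV\le E_\gamma\le14.5\MEV$ that are radiated by electrons with $E_e\ge2E_\gamma$. At this threshold $\xi\le1.36$, so $G\ge0.345$.

In one radiation length an electron emits $\chi\,dE_\gamma/E_\gamma$ photons. With $w=1-E_\gamma/E_e$, the screened Bethe--Heitler formula is
\beq
\chi=\frac{(1+w^2)\left(\frac14\varphi_1-\frac13\ln Z\right)-\frac23w\left(\frac14\varphi_2-\frac13\ln Z\right)}{\ln(183Z^{-1/3})}.
\eeq
The screening functions $\varphi_{1,2}$ decrease with $\delta=136\,m_eE_\gamma/(Z^{1/3}wE_e^2)$. In our region $\chi$ is smallest at $E_\gamma=10.5\MEV$ and $w=1/2$. There $\delta=1.49$ and $\varphi_{1,2}=21.12-4.184\ln(\delta+0.952)=17.4$~\cite{Butcher}, which gives $\chi=0.74$. We use $\chi\ge0.72$.

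Before its first interaction a photon crosses a mean column $1/\mu$, where $\mu\le0.023\,{\rm cm^2/g}$ in rock at these energies~\cite{NIST}. Dropping all scattered photons, we find
\beq
E_\gamma\frac{d\Phi_\gamma}{dE_\gamma}\ge\frac{\chi\,G}{\mu E_c}\,D\ge0.22\,{\rm cm^{-2}}\,\frac{D}{\rm MeV/g}.
\eeq
The composition of the host matters little. For a massive telluride, with $E_c\simeq10\MEV$ and $\mu\simeq0.045\,{\rm cm^2/g}$, the factor $G/(\mu E_c)$ changes by about $15\%$.

The measured photoneutron cross section of $\Te$ is described by~\cite{Lepretre}
\beq
\sigma_\gamma=\sigma_0\left[1+\frac{(E_\gamma^2-E_r^2)^2}{E_\gamma^2\Gamma^2}\right]^{-1},
\eeq
with $\sigma_0\simeq0.32$\,b, $E_r\simeq15.1\MEV$ and $\Gamma\simeq5.0\MEV$. At $E_\gamma=10.5,11.5,\dots,14.5\MEV$ it is about $52$, $83$, $136$, $216$ and $299$\,mb. Simpson's rule gives $\int\sigma_\gamma\,dE_\gamma/E_\gamma=47$\,mb over our interval. Then $Y\ge\int\sigma_\gamma\,d\Phi_\gamma$ gives Eq.\,(\ref{YD}). We have omitted the upper half of the dipole resonance and all reactions induced by hadrons, such as $\Te(n,2n)$.

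\section{Evaluation of the quadrupole integral}\label{app:I}

Expanding $1/\sinh^2u=4\sum_{j\ge1}je^{-2ju}$ gives
\beq
W(u)=8u^2\sum_{j\ge1}j\,{\rm E}_1(2ju).
\eeq
At $u=0.5,\,1,\,1.5,\,2,\,3,\,4$ the values are $0.76$, $0.46$, $0.25$, $0.123$, $0.026$ and $0.0048$.

Without the factor $W$, the integrand of Eq.\,(\ref{I}) at $t=1,2,3,4,5$ is
\beq
(1.83,\ 11.6,\ 16.5,\ 8.8,\ 1.25)\times10^{-3}.
\eeq
We drop the positive contribution beyond the first zero of $j_2$. The trapezoidal rule then gives $I=0.040$ for $\omega_w\to\infty$, with a step of either $1$ or $1/2$. Including $W$ gives the other entries of Table~\ref{tab:low}.

\end{document}
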